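\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, dsfont}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bone}{\mathds 1}
\DeclareMathOperator{\Leb}{Leb}

\title{A short proof of the Marcinkiewicz--Zygmund SLLN for mixed moving average processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grahovac, Kevei and Mihal\v{c}i\'c established a Marcinkiewicz--Zygmund-type strong law of large numbers (SLLN) and a law of the iterated logarithm for time integrals of mixed moving average processes. We give a short proof of their theorems. The idea is to write the integrated process as an average of identically distributed L\'evy processes, whose maximal inequalities it then inherits by Jensen's inequality.
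The same argument removes their conditions on the shape of the kernel in all regimes but one, where a weaker condition suffices. It also removes a logarithmic factor from their bound for jumps of infinite variation.
\end{abstract}

\section{Introduction}

Let $S_n$ be the $n$th partial sum of a sequence of independent identically distributed random variables. According to the theorem of Marcinkiewicz and Zygmund \cite[Theorem 6.7.1]{gut}, a finite moment of order $\gamma \in (0,2)$ implies
\begin{equation} \label{eq:MZ}
	n^{-1/\gamma} \left( S_n - \bone(\gamma \geq 1) \E S_n \right) \to 0 \quad \text{a.s.}
\end{equation}
If the variance is finite, the Hartman--Wintner theorem \cite[Chapter 8]{gut} gives
\begin{equation} \label{eq:HW}
	\limsup_{n \to \infty} \frac{|S_n - \E S_n|}{\sqrt{2 n \log \log n}} = \sqrt{\Var S_1} \quad \text{a.s.}
\end{equation}
Versions of these laws are available for mixing sequences \cite{rio}, for linear processes \cite{louhichi, phillips}, and under projective conditions \cite{cuny, wu}.

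This paper concerns a mixed moving average (MMA) process and its time integral,
\begin{equation} \label{eq:MMA}
	X(t) = \int_{V \times \R} f(x, t-s) \Lambda(\dd x, \dd s), \qquad X^*(t) = \int_0^t X(u) \dd u,
\end{equation}
where $f \geq 0$ is a deterministic kernel and $\Lambda$ is a L\'evy basis with L\'evy measure $\lambda$ and mixing measure $\pi$. Superpositions of Ornstein--Uhlenbeck (supOU) processes \cite{bn2001} and trawl processes \cite{bn2011} are of this form.

The almost sure growth of $X^*$ was studied by Grahovac and Kevei \cite{gk} for supOU processes, and by Grahovac, Kevei and Mihal\v{c}i\'c \cite{gkm} for general kernels. They showed that, with $f_1(x) = \int_0^\infty f(x,v) \dd v$, the moment hypothesis in \eqref{eq:MZ} and \eqref{eq:HW} should be replaced by
\begin{equation} \label{eq:C} \tag{$C_\gamma$}
	\int_V \int_\R |z|^\gamma f_1(x)^\gamma \bone(|z| f_1(x) > 1) \lambda(\dd z) \pi(\dd x) < \infty.
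\end{equation}
The proof in \cite{gkm}, the only one we know of, has three separate parts. For jumps of finite variation, $X^*$ is written as a L\'evy process plus two remainders, and the harder remainder is controlled by counting Poisson points on many scales. For jumps of infinite variation, exponential moment bounds are combined with estimates of the modulus of continuity. The Gaussian case is taken from the theory of Gaussian processes. The first two parts require conditions on the shape of $f(x,\cdot)$. Distributional limits of $X^*$ were recently obtained in \cite{gm}.

Our proof uses one identity for all three parts. Let $q_\theta(x)$ be the $\theta$-quantile of the probability density $f(x,\cdot)/f_1(x)$, and let $\bar\Lambda = \Lambda - \E \Lambda$. Under the natural integrability conditions,
\begin{equation} \label{eq:key}
\begin{split}
	X^*(t) - \E X^*(t) &= \int_0^1 L_\theta(t) \, \dd \theta, \\
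	L_\theta(t) &= \int_{V \times \R} f_1(x) \bone(0 < s + q_\theta(x) \leq t) \bar\Lambda(\dd x, \dd s).
\end{split}
\end{equation}
In $L_\theta$, a jump at $(x,s)$ makes its entire contribution at once, after the delay $q_\theta(x)$. Such delays do not change the law of $\Lambda$. Hence all the $L_\theta$ are copies of one L\'evy process, and \eqref{eq:C} says exactly that this process has a finite moment of order $\gamma$. Upper bounds for $X^*$ now follow from Jensen's inequality, and there is no remainder to estimate.

Several ingredients are borrowed. The invariance under delays is a form of the displacement theorem for Poisson processes \cite[Chapter 5]{kingman}. Partial sums of a linear process are weighted sums of shifted random walks, and the transfer of strong laws through maximal inequalities is familiar in that setting and beyond; see \cite{cuny, wu}. What we add is the $x$-dependent shift in \eqref{eq:key}, which gives every term of the average the same law. Lemma~\ref{lem:levy} is a continuous-time form of results of Siegmund \cite{siegmund} and Hoffmann-J{\o}rgensen \cite{hj}, and we prove it by the method of \cite{hj}. For the lower bound in the law of the iterated logarithm we use the coboundary decomposition of \cite{gordin, phillips}. The splitting of $\Lambda$ into small and large jumps and the elementary case $\gamma \leq 1$ follow \cite{gkm}. No result of \cite{gk} or \cite{gkm} is used in the proofs.

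Section~\ref{sec:prelim} fixes the setting and records the standard facts we need. In Section~\ref{sec:main} we state two theorems and deduce the three theorems of \cite{gkm} from them. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:proofs} the proofs.

\section{Preliminaries and assumptions} \label{sec:prelim}

\subsection{Infinitely divisible random measures and integrals}

Let $\pi$ be a $\sigma$-finite measure on a Borel space $V$, and put $m = \pi \times \Leb$ on $V \times \R$. A L\'evy basis with generating quadruple $(a,b,\lambda,\pi)$ is an independently scattered random measure $\Lambda$ such that $\Lambda(A)$ is infinitely divisible with triplet $(m(A) a, m(A) b, m(A) \lambda)$ whenever $m(A) < \infty$. The truncation function is $z \bone(|z| \leq 1)$. In the L\'evy--It\^o decomposition \cite{pedersen}, the jumps of $\Lambda$ are the points $(\xi_k, \tau_k, \zeta_k)$ of a Poisson random measure on $V \times \R \times \R$ with intensity $\nu = m \times \lambda$.

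Integrals are understood as in \cite{rr}. By \cite[Theorem 2.7]{rr} and \cite[Theorem 25.3]{sato}, a $\Lambda$-integrable function $h = h(x,s)$ satisfies
\begin{equation} \label{eq:RR}
	\int b h^2 \dd m + \int (1 \wedge z^2 h^2) \dd \nu < \infty,
\end{equation}
and, for $p > 0$,
\begin{equation} \label{eq:moment}
	\E \Big| \int h \, \dd \Lambda \Big|^p < \infty \quad \Longleftrightarrow \quad \int |z h|^p \bone(|z h| > 1) \dd \nu < \infty.
\end{equation}

When $\int_{|z|>1} |z| \lambda(\dd z) < \infty$, we set $\bar\Lambda = \Lambda - \E \Lambda$ and
\[
	I(h) = \int h(x,s) \bar\Lambda(\dd x, \dd s), \qquad \phi(y) = b y^2 + \int_\R (y^2 z^2 \wedge |y z|) \lambda(\dd z).
\]
Inside $I(\cdot)$, the letters $x$ and $s$ always denote the variables of integration. We use three standard properties.

\begin{enumerate}
\item[(I1)] If $\int \phi(h) \dd m < \infty$, then $I(h)$ exists and has mean zero, and
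\[
	\log \E e^{\ii I(h)} = - \frac{b}{2} \int h^2 \dd m + \int \left( e^{\ii z h} - 1 - \ii z h \right) \dd \nu;
\]
see \cite{rr} and \cite[Section 3]{bb}. In particular, $\E I(h)^2 = \sigma_\Lambda^2 \int h^2 \dd m$, where $\sigma_\Lambda^2 = b + \int z^2 \lambda(\dd z)$.

\item[(I2)] Let $\theta$ range over a bounded interval and let $h_\theta(x,s)$ be jointly measurable, with $\sup_\theta \int \phi(h_\theta) \dd m < \infty$. Then $\theta \mapsto I(h_\theta)$ has a measurable version and $\int I(h_\theta) \dd \theta = I(\int h_\theta \dd \theta)$ a.s. This is the stochastic Fubini theorem \cite[Theorem 3.1 and Remark 3.2]{bb}.

\item[(I3)] If $b = 0$ and $p \in [1,2]$, then $\E |I(h)|^p \leq 2 \int |z|^p \lambda(\dd z) \int |h|^p \dd m$. Indeed, the compensated Poisson integral has norm at most $2$ on $L^1(\nu)$ and is an isometry on $L^2(\nu)$, so the Riesz--Thorin theorem applies.
\end{enumerate}

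\subsection{Mixed moving average processes}

We take a measurable version of the stationary process $X$ in \eqref{eq:MMA}. The following is the standing assumption of \cite{gkm}.

\begin{assumption} \label{as:standing}
	The kernel $f \geq 0$ is $\Lambda$-integrable, belongs to $L^1(m)$, and vanishes on $V \times (-\infty,0)$. If $\E |X(0)| = \infty$, then also
	\begin{gather}
		\int_{|z| \leq 1} |z| f \, \bone(|z| f > 1) \dd \nu < \infty, \label{eq:F1} \\
		\int_{f_1 \leq 1} \int_{|z| > 1} (1 \wedge |z| f_1(x)) \lambda(\dd z) \pi(\dd x) < \infty, \label{eq:F2}
	\end{gather}
	and there is a measurable $g \geq 0$ such that, for all $x \in V$, $t > 0$ and $v \geq 0$,
	\begin{equation} \label{eq:F3}
		\int_v^{v+t} f(x,u) \dd u \leq t g(x,v), \qquad \int_{s \geq 0, \, |z| > 1} (1 \wedge |z| g(x,s)) \dd \nu < \infty.
	\end{equation}
\end{assumption}

Since $f_1 \in L^1(\pi)$, we may suppose that $f_1$ is finite everywhere. We leave aside the trivial cases in which $f = 0$ a.e.\ or $\Lambda$ is deterministic.

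\subsection{Assumptions}

Besides \eqref{eq:C}, we use its weaker form
\begin{equation} \label{eq:Cbig} \tag{$C'_\gamma$}
	\int_V \int_{|z| > 1} |z|^\gamma f_1(x)^\gamma \bone(|z| f_1(x) > 1) \lambda(\dd z) \pi(\dd x) < \infty.
\end{equation}
Fixing an $x$ with $f_1(x) > 0$ for which the inner integral is finite, we see that
\begin{equation} \label{eq:mean}
	\text{\eqref{eq:Cbig} with } \gamma \geq 1 \quad \Longrightarrow \quad \int_{|z| > 1} |z| \lambda(\dd z) < \infty.
\end{equation}
Together with \eqref{eq:C}, the next assumption ensures that the L\'evy processes in \eqref{eq:key} exist. It involves the kernel only through $f_1$.

\begin{assumption} \label{as:levy}
	We have
	\[
		\int_V \Big( b f_1(x)^2 + \int_\R z^2 f_1(x)^2 \bone(|z| f_1(x) \leq 1) \lambda(\dd z) \Big) \pi(\dd x) < \infty.
	\]
\end{assumption}

\begin{remark} \label{rem:p}
	Suppose that $b = 0$, that \eqref{eq:Cbig} holds with $\gamma \geq 1$, and that for some $p \in [1,2]$ we have $\int_{|z| \leq 1} |z|^p \lambda(\dd z) < \infty$ and $f_1 \in L^p(\pi)$. Then Assumption~\ref{as:levy} holds. To see this, bound the inner integrand by $|z|^p f_1^p$ for $|z| \leq 1$ and by $|z| f_1$ for $|z| > 1$, and use \eqref{eq:mean}.
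\end{remark}

\section{Main results} \label{sec:main}

\subsection{The L\'evy regime}

In the first theorem, $X^*$ obeys the same laws as a L\'evy process. The drift $a$ and the Gaussian coefficient $b$ are arbitrary.

\begin{theorem} \label{thm:main}
	Suppose that Assumption~\ref{as:standing} and \eqref{eq:C} hold, with $\gamma \in (0,2]$. For $\gamma > 1$, let Assumption~\ref{as:levy} hold as well. If $\gamma < 2$, then
	\begin{equation} \label{eq:SLLN}
		\lim_{t \to \infty} \frac{X^*(t) - \bone(\gamma \geq 1) \E X^*(t)}{t^{1/\gamma}} = 0 \quad \text{a.s.}
	\end{equation}
	If $\gamma = 2$, then $\sigma^2 = \sigma_\Lambda^2 \int_V f_1^2 \dd \pi$ is finite and
	\begin{equation} \label{eq:LIL}
		\limsup_{t \to \infty} \frac{|X^*(t) - \E X^*(t)|}{\sqrt{2 t \log \log t}} = \sigma \quad \text{a.s.}
	\end{equation}
\end{theorem}

\subsection{Small jumps with long memory}

Let $\alpha \geq 0$ and $\beta \in [1,2]$ be exponents such that
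\begin{equation} \label{eq:ab}
	\int_V f_1^{1+\alpha} \dd \pi < \infty, \qquad \int_{|z| \leq 1} |z|^\beta \lambda(\dd z) < \infty.
\end{equation}
For $\beta > 1 + \alpha$, Assumption~\ref{as:levy} may fail, and the small jumps restrict the range of $\gamma$.

\begin{theorem} \label{thm:long}
	Suppose that Assumption~\ref{as:standing} holds, that $b = 0$, and that \eqref{eq:ab} holds with $\beta > 1 + \alpha$. Suppose also that, for some $K < \infty$,
	\begin{equation} \label{eq:K}
		\int_0^\infty f(x,v)^\beta \dd v \leq K f_1(x), \quad x \in V.
	\end{equation}
	If $0 < \gamma \leq \beta/(\beta - \alpha)$ and \eqref{eq:Cbig} holds, then \eqref{eq:SLLN} holds.
\end{theorem}

Every bounded kernel satisfies \eqref{eq:K}. This condition also appears in \cite{gm}, as Assumption A2$(0,\beta)$.

\subsection{Comparison with the earlier theorems} \label{subsec:compare}

The three theorems of \cite{gkm} are stated under Assumption~\ref{as:standing}, and the first two concern bases with $b = 0$. They use two further conditions on the kernel, with constants independent of $x$ and $t$. One is
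\begin{equation} \label{eq:old1}
	\int_0^\infty v f(x,v) \dd v \leq K f_1(x)^2.
\end{equation}
The other requires, for every $p \in [1,2]$ and $t > 0$,
\begin{equation} \label{eq:old2}
\begin{split}
	\int_0^\infty \Big( \int_u^{u+t} f(x,v) \dd v \Big)^p \dd u &\leq c_p (t \wedge f_1(x))^p f_1(x), \\
	\int_0^t \Big( \int_0^u f(x,v) \dd v \Big)^p \dd u &\leq c_p (t \wedge f_1(x))^p \, t.
\end{split}
\end{equation}

\emph{Integrable small jumps.} Theorem 3.1 of \cite{gkm} asserts \eqref{eq:SLLN} for $\gamma < 2$ and \eqref{eq:LIL} for $\gamma = 2$. It assumes $\int_{|z| \leq 1} |z| \lambda(\dd z) < \infty$, $a = \int_{|z| \leq 1} z \lambda(\dd z)$, \eqref{eq:C}, and \eqref{eq:old1} if $\gamma > 1$. By Remark~\ref{rem:p} with $p = 1$, it is contained in Theorem~\ref{thm:main}, and \eqref{eq:old1} is not needed.

\emph{Non-integrable small jumps.} Theorem 3.2 of \cite{gkm} assumes $a = 0$, $\int_{|z| \leq 1} |z| \lambda(\dd z) = \infty$ and \eqref{eq:old2}, and its exponents $\alpha$ and $\beta$ satisfy \eqref{eq:ab}. Part (i) states that if $\beta \leq 1 + \alpha$ and \eqref{eq:C} holds with $\gamma \leq 2$, then
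\[
	\limsup_{t \to \infty} \frac{|X^*(t) - \bone(\gamma \geq 1) \E X^*(t)|}{t^{1/\gamma} \log t} \leq 1 \quad \text{a.s.}
\]
Here $f_1 \in L^1(\pi) \cap L^{1+\alpha}(\pi) \subset L^\beta(\pi)$. By Remark~\ref{rem:p} with $p = \beta$, Theorem~\ref{thm:main} gives the stronger conclusions \eqref{eq:SLLN} and \eqref{eq:LIL}, without \eqref{eq:old2}.

Part (ii) asserts \eqref{eq:SLLN} when $\beta > 1 + \alpha$, $\gamma < \beta/(\beta-\alpha)$ and \eqref{eq:Cbig} holds. Divide the first inequality in \eqref{eq:old2}, with $p = \beta$, by $t^\beta$ and let $t \downarrow 0$. Lebesgue's differentiation theorem and Fatou's lemma give \eqref{eq:K} with $K = c_\beta$. Thus part (ii) is contained in Theorem~\ref{thm:long}, which also covers the endpoint $\gamma = \beta/(\beta-\alpha)$.

\emph{Gaussian case.} Theorem 3.3 of \cite{gkm} is \eqref{eq:LIL} for $a = 0$, $b > 0$, $\lambda = 0$ and $f_1 \in L^2(\pi)$. In this case $(C_2)$ and Assumption~\ref{as:levy} hold, so Theorem~\ref{thm:main} applies.

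\section{Examples} \label{sec:examples}

In each example we suppose that Assumption~\ref{as:standing} holds.

\subsection{SupOU and trawl processes}

For the supOU kernel $f(x,v) = e^{-xv} \bone(v \geq 0)$, $x > 0$, the delays in \eqref{eq:key} are $q_\theta(x) = -x^{-1} \log(1-\theta)$. For a monotonic trawl process, $f(x,\cdot)$ is the indicator of $[0, f_1(x)]$, so $q_\theta(x) = \theta f_1(x)$. Both kernels satisfy \eqref{eq:K} with $K = 1$.

\subsection{SupfOU processes}

Let $f(x,v) = \Gamma(\kappa)^{-1} (xv)^{\kappa-1} e^{-xv} \bone(v > 0)$ with $x, \kappa > 0$, so that $f_1(x) = 1/x$. For $\kappa < 1$ condition \eqref{eq:old2} fails, and jumps of infinite variation are not covered by \cite{gkm}. Theorem~\ref{thm:main} places no restriction on $\kappa$. The substitution $y = xv$ shows that \eqref{eq:K} holds if and only if $\kappa > 1 - 1/\beta$.

\subsection{Moving average processes}

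When $V$ is a single point, Assumption~\ref{as:levy} is automatic and \eqref{eq:C} is equivalent to $\int_{|z|>1} |z|^\gamma \lambda(\dd z) < \infty$. Theorem~\ref{thm:main} therefore covers $f(v) = (1+v)^{-\kappa} \bone(v \geq 0)$ for all $\kappa > 1$, whereas \eqref{eq:old1} and \eqref{eq:old2} require $\kappa > 2$.

\section{Proofs} \label{sec:proofs}

The letter $c$ denotes a positive finite constant that may change from line to line.

\subsection{Comparison with a L\'evy process} \label{subsec:levy}

In this subsection we suppose that $\int_{|z|>1} |z| \lambda(\dd z) < \infty$ and
\begin{equation} \label{eq:phi}
	\int \phi(f) \dd m < \infty, \qquad \int_V \phi(f_1) \dd \pi < \infty.
\end{equation}
Put $F(x,v) = \int_{-\infty}^v f(x,u) \dd u$. By (I2), the continuous process $Y(t) = X^*(t) - \E X^*(t)$ satisfies
\begin{equation} \label{eq:Y}
	Y(t) = \int_0^t I\big(f(x,u-s)\big) \dd u = I\big( F(x,t-s) - F(x,-s) \big) \quad \text{a.s.}
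\end{equation}
We compare it with the centered L\'evy process
\[
	L(t) = I\big( f_1(x) \bone(0 < s \leq t) \big),
\]
of which we take a c\`adl\`ag version.

\begin{lemma} \label{lem:compare}
	For every $p \geq 1$, every interval $\mathcal T \subset [0,\infty)$ and every continuous $r \colon \mathcal T \to (0,\infty)$,
	\[
		\E \sup_{t \in \mathcal T} \left| \frac{Y(t)}{r(t)} \right|^p \leq \E \sup_{t \in \mathcal T} \left| \frac{L(t)}{r(t)} \right|^p .
	\]
\end{lemma}

\begin{proof}
	We may discard the set $\{f_1 = 0\}$, which contributes to neither process. For $\theta \in (0,1)$ let $q_\theta(x) = \min\{v \colon F(x,v) \geq \theta f_1(x)\}$, so that $q_\theta(x) \leq v$ if and only if $\theta f_1(x) \leq F(x,v)$. In particular, $q_\theta(x)$ is jointly measurable. Define
	\begin{align*}
		h_{\theta,t}(x,s) &= f_1(x) \bone\big(0 < s + q_\theta(x) \leq t\big) \\
		&= f_1(x) \bone\big( F(x,-s) < \theta f_1(x) \leq F(x,t-s) \big).
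	\end{align*}
	The map $(x,s) \mapsto (x, s + q_\theta(x))$ preserves $m$. Hence the first expression gives $\int \phi(h_{\theta,t}) \dd m = t \int \phi(f_1) \dd \pi$, and by (I1) the process $L_\theta(t) = I(h_{\theta,t})$ has the same finite-dimensional distributions as $L$. The second expression gives
	\[
		\int_0^1 h_{\theta,t}(x,s) \dd \theta = F(x,t-s) - F(x,-s).
	\]
	By (I2) and \eqref{eq:Y}, $Y(t) = \int_0^1 L_\theta(t) \dd \theta$ a.s.\ for each $t$, which is \eqref{eq:key}. For a finite set $D \subset \mathcal T$, Jensen's inequality yields
	\[
		\E \max_{t \in D} \left| \frac{Y(t)}{r(t)} \right|^p \leq \int_0^1 \E \max_{t \in D} \left| \frac{L_\theta(t)}{r(t)} \right|^p \dd \theta = \E \max_{t \in D} \left| \frac{L(t)}{r(t)} \right|^p .
	\]
	Let $D$ increase to a dense subset of $\mathcal T$ and use the continuity of $Y/r$.
\end{proof}

The second lemma says that the classical laws for a L\'evy process also hold in the mean. For $\gamma \in (1,2]$ and $t \geq 3$ let
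\[
	r(t) = \begin{cases} t^{1/\gamma}, & \gamma < 2, \\ \sqrt{2 t \log \log t}, & \gamma = 2, \end{cases}
\]
and let $r(t) = r(3)$ for $0 \leq t < 3$. This function is positive, continuous and non-decreasing.

\begin{lemma} \label{lem:levy}
	Let $L$ be a centered L\'evy process with $\E |L(1)|^\gamma < \infty$, where $\gamma \in (1,2]$. Set $\ell = 0$ if $\gamma < 2$ and $\ell = \sqrt{\Var L(1)}$ if $\gamma = 2$. Then
	\[
		\lim_{T \to \infty} \E \sup_{t \geq T} \frac{|L(t)|}{r(t)} = \ell .
	\]
\end{lemma}

\begin{proof}
	The variables $W_n = \sup_{n-1 \leq t \leq n} |L(t) - L(n-1)|$ are identically distributed, and $\E W_1^\gamma < \infty$ by Doob's inequality. Therefore
	\begin{equation} \label{eq:W}
		\sum_{n \geq 1} \P(W_n > u n^{1/\gamma}) \leq u^{-\gamma} \E W_1^\gamma, \quad u > 0.
	\end{equation}
	By the Borel--Cantelli lemma $W_n = o(n^{1/\gamma})$ a.s., so \eqref{eq:MZ} and \eqref{eq:HW} give $\limsup_{t \to \infty} |L(t)|/r(t) = \ell$ a.s. Thus $M = \sup_{t \geq 0} |L(t)|/r(t)$ is a.s.\ finite, and by dominated convergence it suffices to prove $\E M < \infty$.

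	Let $J = \sup_{t > 0} |L(t) - L(t-)|/r(t)$. Since $J \leq c \sup_n W_n / n^{1/\gamma}$ and $\gamma > 1$, \eqref{eq:W} shows that $\E J < \infty$. Fix $u > 0$ and let $\rho = \inf\{t \colon |L(t)| > u r(t)\}$, so that $\{\rho < \infty\} = \{M > u\}$. On the event $\{M > 3u, \, J \leq u\}$ we have $|L(\rho)| \leq 2 u r(\rho)$, and hence for some $t \geq \rho$
	\[
		|L(t) - L(\rho)| > u r(t) \geq u r(t - \rho).
	\]
	The strong Markov property gives
	\[
		\P(M > 3u) \leq \P(J > u) + \P(M > u)^2 .
	\]
	Choose $u_0$ with $\P(M > u_0) \leq 1/6$ and integrate over $u \in (0,R)$ to get
	\[
		\tfrac13 \E (M \wedge R) \leq \E J + u_0 + \tfrac16 \E (M \wedge R).
	\]
	Letting $R \to \infty$, we obtain $\E M \leq 6 (\E J + u_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Split $\Lambda = \Lambda_1 + \Lambda_2$, where $\Lambda_2$ consists of the jumps with $|z| > 1$, and let $\phi_1$ be the function $\phi$ associated with $\Lambda_1$. Condition \eqref{eq:F1} always holds: it is either assumed or, if $\E |X(0)| < \infty$, a consequence of \eqref{eq:moment}. Together with \eqref{eq:RR} it gives $\int \phi_1(f) \dd m < \infty$. Hence $X = X_1 + X_2$, where $X_i$ is the MMA process driven by $\Lambda_i$, and $\E |X_1(0)| < \infty$. Moreover, $\phi(y) \leq \phi_1(y) + |y| \int_{|z|>1} |z| \lambda(\dd z)$, so by \eqref{eq:mean}
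\begin{equation} \label{eq:int}
	\text{\eqref{eq:Cbig} with } \gamma \geq 1 \quad \Longrightarrow \quad \int \phi(f) \dd m < \infty \ \text{ and } \ \E |X(0)| < \infty.
\end{equation}

\medskip
\noindent\emph{The case $\gamma \leq 1$.} Here we use only \eqref{eq:Cbig}. If $\E |X(0)| < \infty$, then by the ergodic theorem $t^{-1} \int_0^t X(u) \dd u$ and $t^{-1} \int_{-t}^0 X(u) \dd u$ converge a.s.\ to the same limit, which has mean $\E X(0)$. The second limit is determined by the restriction of $\Lambda$ to $V \times (-\infty,-n]$ for every $n$, so it is constant by Kolmogorov's zero--one law. This proves \eqref{eq:SLLN} for integrable $X$, and by \eqref{eq:int} it settles $\gamma = 1$.

Now let $\gamma < 1$ and $\E |X(0)| = \infty$. The integrable process $X_1$ contributes $O(t)$ to $X^*(t)$. With all sums taken over the points with $|\zeta_k| > 1$, \eqref{eq:F3} gives
\[
	\int_0^t \sum_k |\zeta_k| f(\xi_k, u - \tau_k) \dd u \leq t \sum_{\tau_k \leq 0} |\zeta_k| g(\xi_k, -\tau_k) + \sum_{0 < \tau_k \leq t} |\zeta_k| f_1(\xi_k).
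\]
A Poisson sum of a function $h \geq 0$ is a.s.\ finite if $\int (1 \wedge h) \dd \nu < \infty$. Thus the first sum on the right is finite by \eqref{eq:F3}, and the second by \eqref{eq:F2} and $\pi(f_1 > 1) < \infty$. It follows that $X_2(u)$ is given by the absolutely convergent series $\sum_k \zeta_k f(\xi_k, u - \tau_k)$, and that the right-hand side bounds $|X_2^*(t)|$. The second sum is a subordinator, with a finite moment of order $\gamma$ by \eqref{eq:Cbig} and \eqref{eq:moment}. By \eqref{eq:MZ} and monotonicity it is $o(t^{1/\gamma})$ a.s., and \eqref{eq:SLLN} follows.

\medskip
\noindent\emph{The upper bound for $\gamma \in (1,2]$.} The first condition in \eqref{eq:phi} holds by \eqref{eq:int}, and the second by Assumption~\ref{as:levy} and \eqref{eq:C}. By \eqref{eq:moment} and \eqref{eq:C}, $\E |L(1)|^\gamma < \infty$. Lemmas~\ref{lem:compare} and \ref{lem:levy} now give
\begin{equation} \label{eq:upper}
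	\E \limsup_{t \to \infty} \frac{|Y(t)|}{r(t)} \leq \lim_{T \to \infty} \E \sup_{t \geq T} \frac{|L(t)|}{r(t)} = \ell.
\end{equation}
For $\gamma < 2$ we have $\ell = 0$, and \eqref{eq:SLLN} is proved. For $\gamma = 2$ we have $\ell = \sigma < \infty$ by (I1). It then remains to show that the upper limit in \eqref{eq:upper} is at least $\sigma$ a.s.

\medskip
\noindent\emph{The lower bound for $\gamma = 2$.} For $R > 0$, mark with a superscript $R$ the objects associated with the kernel $f^R(x,v) = f(x,v) \bone(v \leq R)$. Both $f^R$ and $f - f^R$ lie between $0$ and $f$, so the preceding step applies to them. The function
\[
	G(x,v) = F^R(x,v) - f_1^R(x) \bone(v \geq 0)
\]
satisfies $|G(x,v)| \leq f_1(x) \bone(0 \leq v \leq R)$. Hence the variables $Z_n = I(G(x,n-s))$ are identically distributed and square integrable, and so $Z_n = o(\sqrt n)$ a.s.\ by the Borel--Cantelli lemma. By \eqref{eq:Y},
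\[
	Y^R(n) = L^R(n) + Z_n - Z_0 .
\]
Applying \eqref{eq:HW} to $L^R(n)$, we find
\[
	\limsup_{t \to \infty} \frac{|Y(t)|}{r(t)} \geq \sigma_\Lambda \|f_1^R\|_{L^2(\pi)} - \Delta_R \quad \text{a.s.},
\]
where $\Delta_R = \limsup_{t \to \infty} |Y(t) - Y^R(t)|/r(t)$. By \eqref{eq:upper} for the kernel $f - f^R$, we have $\E \Delta_R \leq \sigma_\Lambda \|f_1 - f_1^R\|_{L^2(\pi)}$. As $R \to \infty$, $f_1^R \to f_1$ in $L^2(\pi)$, so the lower bound tends to $\sigma$ in mean. This proves \eqref{eq:LIL}. \qed

\subsection{Proof of Theorem~\ref{thm:long}}

For $\gamma \leq 1$, \eqref{eq:SLLN} was proved above under \eqref{eq:Cbig}. Let $\gamma > 1$, so that $\alpha > 0$, and note that $\gamma \leq \beta/(\beta-\alpha) < 2$. The process $X_2$ is integrable by \eqref{eq:int}, and it satisfies the hypotheses of Theorem~\ref{thm:main} by Remark~\ref{rem:p} with $p = 1$. It remains to treat $X_1$, so we assume that $\lambda$ is concentrated on $[-1,1]$. Then $\int |z|^\beta \lambda(\dd z) < \infty$ and $\phi(y) \leq c |y|^\beta$.

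Fix $T \geq 1$. Write $X = X' + X''$ for the processes with kernels $f \bone(f_1 \leq T)$ and $f \bone(f_1 > T)$, and $Y = Y' + Y''$ for their centered time integrals. The first kernel satisfies \eqref{eq:phi}, because $\int_{f_1 \leq T} f_1^\beta \dd \pi \leq T^{\beta-1} \int f_1 \dd \pi$. Lemma~\ref{lem:compare} with $r = 1$, Doob's inequality and (I3) give
\[
	\E \sup_{t \leq T} |Y'(t)|^\beta \leq c \, T \int_{f_1 \leq T} f_1^\beta \dd \pi .
\]
For the second kernel, H\"older's inequality, stationarity, (I3) and \eqref{eq:K} give
\[
	\E \sup_{t \leq T} |Y''(t)|^\beta \leq T^\beta \, \E |X''(0) - \E X''(0)|^\beta \leq c \, T^\beta \int_{f_1 > T} f_1 \dd \pi .
\]
The constants do not depend on $T$. Divide by $T^{\beta-\alpha}$ and sum over $T = 2^n$, $n \geq 0$. Since $0 < \alpha < \beta - 1$, the resulting geometric sums are dominated by their largest terms, and
\begin{align*}
	\E \sum_{n \geq 0} \frac{\sup_{t \leq 2^n} |Y(t)|^\beta}{2^{n(\beta-\alpha)}}
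	&\leq c \int_V \Big( f_1^\beta \sum_{2^n \geq f_1} 2^{-n(\beta-1-\alpha)} + f_1 \sum_{2^n < f_1} 2^{n \alpha} \Big) \dd \pi \\
	&\leq c \int_V f_1^{1+\alpha} \dd \pi < \infty.
\end{align*}
The terms of the series therefore tend to zero a.s. Hence $Y(t) = o(t^{1-\alpha/\beta})$ a.s., and \eqref{eq:SLLN} follows because $1/\gamma \geq 1 - \alpha/\beta$. \qed

\begin{thebibliography}{99}

\bibitem{bn2001} O.~E. Barndorff-Nielsen. Superposition of Ornstein--Uhlenbeck type processes. \emph{Theory Probab. Appl.} 45 (2001), 175--194.

\bibitem{bn2011} O.~E. Barndorff-Nielsen. Stationary infinitely divisible processes. \emph{Braz. J. Probab. Stat.} 25 (2011), 294--322.

\bibitem{bb} O.~E. Barndorff-Nielsen and A. Basse-O'Connor. Quasi Ornstein--Uhlenbeck processes. \emph{Bernoulli} 17 (2011), 916--941.

\bibitem{cuny} C. Cuny. A compact LIL for martingales in 2-smooth Banach spaces with applications. \emph{Bernoulli} 21 (2015), 374--400.

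\bibitem{gordin} M.~I. Gordin. The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} 10 (1969), 1174--1176.

\bibitem{gk} D. Grahovac and P. Kevei. Almost sure growth of integrated supOU processes. arXiv:2402.01196, 2024.

\bibitem{gkm} D. Grahovac, P. Kevei and D. Mihal\v{c}i\'c. Marcinkiewicz--Zygmund-type SLLN for mixed moving average processes. arXiv:2601.14748, 2026.

\bibitem{gm} D. Grahovac and M. Miki\'c. Limit theorems for integrated mixed moving average processes. arXiv:2612.07117, 2026.

\bibitem{gut} A. Gut. \emph{Probability: A Graduate Course}, 2nd edition. Springer, 2013.

\bibitem{hj} J. Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.} 52 (1974), 159--186.

\bibitem{kingman} J.~F.~C. Kingman. \emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem{louhichi} S. Louhichi and P. Soulier. Marcinkiewicz--Zygmund strong laws for infinite variance time series. \emph{Stat. Inference Stoch. Process.} 3 (2000), 31--40.

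\bibitem{pedersen} J. Pedersen. The L\'evy--It\^o decomposition of an independently scattered random measure. MaPhySto research report, University of Aarhus, 2003.

\bibitem{phillips} P.~C.~B. Phillips and V. Solo. Asymptotics for linear processes. \emph{Ann. Statist.} 20 (1992), 971--1001.

\bibitem{rr} B.~S. Rajput and J. Rosi\'nski. Spectral representations of infinitely divisible processes. \emph{Probab. Theory Related Fields} 82 (1989), 451--487.

\bibitem{rio} E. Rio. A maximal inequality and dependent Marcinkiewicz--Zygmund strong laws. \emph{Ann. Probab.} 23 (1995), 918--937.

\bibitem{sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}, revised edition. Cambridge University Press, 2013.

\bibitem{siegmund} D. Siegmund. On moments of the maximum of normed partial sums. \emph{Ann. Math. Statist.} 40 (1969), 527--531.

\bibitem{wu} W.~B. Wu. Strong invariance principles for dependent random variables. \emph{Ann. Probab.} 35 (2007), 2294--2320.

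\end{thebibliography}

\end{document}
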